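\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\begin{document}
\title[Time Decay for the Linearized Balescu-Lenard Equation]{A Short Proof of Time Decay for the Linearized Balescu-Lenard Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Balescu-Lenard equation, coercivity, time decay}
\subjclass[2020]{Primary: 82C40; Secondary: 35B40, 82D10}

\begin{abstract}
Strain proved that solutions of the linearized Balescu-Lenard equation with Coulomb interaction decay at a stretched exponential rate. We give a short, constructive proof of his theorem in full. We write the Dirichlet form as an average of Gaussian variances over planes, and deduce that one weighted $L^2$ norm decreases in time.
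\end{abstract}
\maketitle
\tableofcontents

\section{Introduction to the Linearized Balescu-Lenard Equation}

The Balescu-Lenard equation \cite{Balescu,Lenard} models collisions in a spatially homogeneous plasma, with screening taken into account. When the physical constants are set to one, it reads
$$
\partial_t F=\nabla\cdot\int_{\R^3}{\bf B}(v,v-v_*,\nabla F)\{F_*\nabla F-F(\nabla F)_*\}\,dv_*.
$$
A star denotes evaluation at $v_*$. For a fixed cut-off $0<k_0<\infty$, the kernel and the dispersion function are
\begin{align}
{\bf B}(v,v-v_*,\nabla F)&=\int_{|k|\le k_0}\frac{k\otimes k}{|k|^4}\,
\frac{\delta(k\cdot[v-v_*])}{|\epsilon(k,k\cdot v,\nabla F)|^2}\,dk,
\label{kernel}\\
\epsilon(k,k\cdot v,\nabla F)&=1+\frac1{|k|^2}\lim_{\eta\downarrow0}\int_{\R^3}
\frac{k\cdot\nabla F(u)}{k\cdot[v-u]-i\eta}\,du.
\label{epsilon}
\end{align}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and from now on let ${\bf B}={\bf B}(v,v-v_*,\nabla\mu)$. In contrast with the Landau kernel, ${\bf B}$ grows almost like $\mu^{-1}$ in certain directions \cite[Theorem 6]{Strain}. This is the difficulty particular to the model.

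Put $F=\mu+\sqrt\mu f$ and $f=\sqrt\mu\,h$. Since ${\bf B}$ annihilates the vector $v-v_*$, the linearized equation of \cite{Strain} takes the form
\begin{equation}\label{linear}
\partial_tf+Lf=0,\qquad
Lf=-\mu^{-1/2}\,\nabla\cdot\int_{\R^3}{\bf B}\{\nabla h-(\nabla h)_*\}\,\mu\mu_*\,dv_*.
\end{equation}
We write $\jb v=(1+|v|^2)^{1/2}$ and $|\cdot|_0$ for the norm of $L^2(\R^3)$. For $\ell\in\R$, $q>0$ and $0<\vartheta\le2$, set
$$
|f|_\vartheta=\big|\jb v^\ell e^{\frac q4\jb v^\vartheta}f\big|_0.
$$
By a solution we mean a distributional solution in the energy class, which is the class used in \cite{Strain} and is defined below. We prove the following.

\begin{theorem}[Strain {\cite[Theorem 1]{Strain}}]\label{thm:main}
Suppose that $|f_0|_\vartheta<\infty$ and
$$
\int_{\R^3}(1,v,|v|^2)\sqrt\mu\,f_0\,dv=0.
$$
Then \eqref{linear} has a unique solution with $f(0)=f_0$. There are $C,\lambda>0$, independent of $f_0$, such that for all $t\ge0$
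\begin{equation}\label{decay}
|f(t)|_0\le Ce^{-\lambda t^p}|f_0|_\vartheta,\qquad p=\frac{\vartheta}{\vartheta+1}.
\end{equation}
\end{theorem}

The restriction $q<1$, made in \cite{Strain} when $\vartheta=2$, will not be needed.

The spectrum of $L$ was studied by Merchant and Liboff \cite{ML}, and it has no gap. The only earlier proof of Theorem \ref{thm:main} that we know is Strain's. It bounds ${\bf B}$ pointwise, computes the eigenvalues of the collision frequency, and estimates the nonlocal part of $L$ in weighted spaces by a delicate decomposition of the $(v,v_*)$ domain. Coercivity then comes from a compactness argument. The case $\vartheta=2$ needs a further estimate from \cite{SG}, and the rate comes from the splitting method of \cite{Caflisch,SG}. The later works of Duerinckx and Winter \cite{DW} and Jung and Nguyen \cite{JN} obtain the same exponent $p$ for the nonlinear equation with regular potentials. There $\epsilon$ is bounded away from zero, so the growth of ${\bf B}$ does not occur.

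Two observations let us dispense with all of these steps. The first is to integrate in $v_*$ before integrating over the direction of $k$. The large factor in ${\bf B}$ is then cancelled by a Gaussian, and the nonlocal part of $L$ becomes an orthogonal projection. The second is that \eqref{decay} leaves $\lambda$ free. We may therefore replace the given weight by a slowly varying one, whose effect on the projection is a small perturbation.

To state the main estimate we need some notation. Let $\E[g]=\int g\mu\,dv$ and
$$
m(g)=\E[(1,v,|v|^2)g],\qquad \|g\|^2=\E[|g|^2],\qquad \|g\|_-^2=\E[\jb v^{-3}|g|^2].
$$
For $\omega\in S^2$ and a vector field $X$, we write $s=\omega\cdot v$ and $X_\omega=\omega\cdot X$. Define
\begin{gather*}
\|X\|_\sigma^2=\int_{S^2}\E[\jb s^{-3}X_\omega^2]\,d\omega,\qquad
\tn g^2=\|\nabla g\|_\sigma^2+\|gv\|_\sigma^2+\|g\|_-^2,\\
D(X,Y)=\iint Y\cdot{\bf B}(X-X_*)\,\mu\mu_*\,dv\,dv_*.
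\end{gather*}
The energy space $V$ consists of the $g\in H^1_{\rm loc}$ with $\|g\|_V^2=\|g\|^2+\|\nabla g\|_\sigma^2<\infty$. A solution is in the energy class if $h\in L^2(0,T;V)$ for every $T$. The weak form of \eqref{linear} is
\begin{equation}\label{weak}
\frac d{dt}\E[h\psi]+D(\nabla h,\nabla\psi)=0.
\end{equation}

\begin{theorem}\label{thm:weight}
There is $\kappa_0>0$, depending only on $k_0$, with the following property. Let $\phi(v)=\Phi(|v|^2)$, where $\Phi$ is bounded and Lipschitz with $0\le\Phi'\le\kappa_0$. If $h\in V$ and $m(h)=0$, then
$$
D\big(\nabla h,\nabla(e^{2\phi}h)\big)\ge\kappa_0\tn{e^\phi h}^2.
$$
\end{theorem}

In Section \ref{sec:disp} we extract the one fact that we need about $\epsilon$. This is the computation of \cite[Lemmas 3 and 5]{Strain}, and we prove it again. In Section \ref{sec:kernel} we express $D$ through averages over planes. The local part of this formula appears in the proof of \cite[Lemma 7]{Strain}, and Radon transforms are used for the nonlinear terms in \cite{DW}. Section \ref{sec:norm} contains a Hardy-Poincar\'e inequality for $\tn\cdot$, which is a version of the norms of \cite{Guo,Strain}.

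In Section \ref{sec:linear} we prove coercivity and both theorems. The coercivity argument is a linear form of the cross product method of Desvillettes \cite{Desvillettes} and Carrapatoso, Desvillettes and He \cite[Propositions 3 and 4]{CDH}. Passing from a weak norm to the full norm by bounding the nonlocal part follows the work of Mouhot \cite{Mouhot} and Mouhot and Strain \cite{MS} on the Landau operator. Conjugation by a slowly varying, time dependent exponential goes back to heat kernel estimates \cite{Aronson,Davies}.

We use only two results without proof: the Gaussian Poincar\'e inequality, and Lions' existence theorem for linear parabolic problems. Until the proof of Theorem \ref{thm:main}, the constants $c,C>0$ depend at most on $k_0$.

\section{The Dispersion Function, $\epsilon(k,k\cdot v,\nabla\mu)$}\label{sec:disp}

Let $\gamma(s)=(2\pi)^{-1/2}e^{-s^2/2}$ and $k=\rho\omega$. In \eqref{epsilon}, integrate out the components of $u$ orthogonal to $\omega$, and insert $(x-i\eta)^{-1}=i\int_0^\infty e^{-i\tau x-\eta\tau}d\tau$. This gives
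$$
\epsilon(k,k\cdot v,\nabla\mu)=1+\rho^{-2}\Psi(s),\qquad
\Psi(s)=\int_0^\infty\tau e^{-\tau^2/2}e^{-is\tau}\,d\tau.
$$
The dispersion function will enter only through
$$
a(s)=\int_0^{k_0}\frac{d\rho}{\rho\,|1+\rho^{-2}\Psi(s)|^2},\qquad b(s)=a(s)\gamma(s).
$$

\begin{lemma}\label{lem:b}
We have $c\jb s^{-3}\le b(s)\le C\jb s^{-3}$ for all $s\in\R$. In particular, $a(s)\ge c$.
\end{lemma}

\begin{proof}
Write $\Psi=-\alpha-i\beta$, so that $\alpha$ is even, $\alpha(0)=-1$ and $\beta=\pi s\gamma(s)$. Two integrations by parts and the Riemann-Lebesgue lemma give $s^2\alpha(s)\to1$ as $s\to\infty$. With $r=\rho^2$,
$$
2a=\int_0^{k_0^2}\frac{r\,dr}{(r-\alpha)^2+\beta^2}.
$$
The denominator never vanishes, so $a$ is positive, continuous and even. For $s>0$,
$$
2a=\frac12\log\frac{(k_0^2-\alpha)^2+\beta^2}{\alpha^2+\beta^2}
+\frac\alpha\beta\Big(\arctan\frac{k_0^2-\alpha}\beta+\arctan\frac\alpha\beta\Big).
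$$
As $s\to\infty$, the logarithm is $O(\log s)$ and both arctangents tend to $\pi/2$. Since $\gamma\alpha/\beta=\alpha/(\pi s)$, we obtain $2s^3b(s)\to1$. The lemma follows.
\end{proof}

\section{The Collision Kernel, ${\bf B}$, and the Dirichlet Form}\label{sec:kernel}

In polar coordinates, \eqref{kernel} becomes
\begin{equation}\label{polar}
{\bf B}=\int_{S^2}a(\omega\cdot v)\,\omega\otimes\omega\;\delta(\omega\cdot[v-v_*])\,d\omega.
\end{equation}
Fix $\omega$ and write $v=s\omega+y$ with $y\in\omega^\perp$. Then $\mu(v)=\gamma(s)\gamma_2(y)$, where $\gamma_2$ is the standard Gaussian density on $\omega^\perp$. The average over the plane through $v$,
$$
\Pi u(v)=\int_{\omega^\perp}u(s\omega+y')\,\gamma_2(y')\,dy',
$$
is an orthogonal projection in $L^2(\mu)$, and it commutes with multiplication by functions of $s$.

\begin{lemma}\label{lem:D}
For vector fields with finite $\|\cdot\|_\sigma$ norm,
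\begin{equation}\label{planes}
D(X,Y)=\int_{S^2}\E\big[b(s)\,Y_\omega\,(X_\omega-\Pi X_\omega)\big]\,d\omega.
\end{equation}
Hence $D$ is symmetric and nonnegative, and $|D(X,Y)|\le C\|X\|_\sigma\|Y\|_\sigma$. Moreover, with $z=v-v_*$,
\begin{gather}
\|X\|_\sigma^2\le C\big(D(X,X)+\|X\|_-^2\big),\label{upgrade}\\
\iint\frac{|z\times(X-X_*)|^2}{|z|^3}\,\mu\mu_*\,dv\,dv_*\le C\,D(X,X).\label{cross}
\end{gather}
\end{lemma}

\begin{proof}
We have $\int\delta(\omega\cdot z)\,u_*\mu_*\,dv_*=\gamma(s)\Pi u(v)$. With \eqref{polar} this gives \eqref{planes}. Absolute convergence and the bound on $D$ follow from Lemma \ref{lem:b} and the Cauchy-Schwarz inequality.

Since $\Pi\jb v^3\le C\jb s^3$, the Cauchy-Schwarz inequality on each plane gives
$$
b\,(\Pi X_\omega)^2\le b\;\Pi\big(\jb v^3\big)\,\Pi\big(\jb v^{-3}|X|^2\big)\le C\,\Pi\big(\jb v^{-3}|X|^2\big).
$$
By \eqref{planes}, therefore,
$$
c\|X\|_\sigma^2\le\int_{S^2}\E[bX_\omega^2]\,d\omega
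=D(X,X)+\int_{S^2}\E[b(\Pi X_\omega)^2]\,d\omega\le D(X,X)+C\|X\|_-^2.
$$

Finally, \eqref{polar} is unchanged when $v$ and $v_*$ are exchanged, so
$$
D(X,X)=\frac12\iint(X-X_*)\cdot{\bf B}(X-X_*)\,\mu\mu_*\,dv\,dv_*.
$$
Since $a\ge c$, every $\xi\in\R^3$ satisfies
$$
\xi\cdot{\bf B}\xi\ge c\int_{S^2}(\omega\cdot\xi)^2\,\delta(\omega\cdot z)\,d\omega=c\pi\frac{|z\times\xi|^2}{|z|^3}.
$$
This proves \eqref{cross}.
\end{proof}

\section{The Dissipation Norm, $\tn\cdot$}\label{sec:norm}

From $\jb v^{-3}\le\jb s^{-3}\le1$ we get
\begin{gather}
\tfrac{4\pi}3\|X\|_-^2\le\|X\|_\sigma^2\le\tfrac{4\pi}3\|X\|^2,\label{compare}\\
\E[\jb v^{-1}g^2]=\|gv\|_-^2+\|g\|_-^2\le\tn g^2.\label{lower}
\end{gather}
By \eqref{compare}, $V$ is a Hilbert space, and cutting off and mollifying shows that $C_c^\infty$ is dense in it. We will often use the following consequence of the Cauchy-Schwarz inequality:
\begin{equation}\label{moments}
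\E[\jb v^4|g|]\le C\|g\|_-.
\end{equation}

\begin{lemma}\label{lem:hardy}
Every $g\in V$ satisfies $\tn g\le C(\|\nabla g\|_\sigma+|\E g|)$.
\end{lemma}

\begin{proof}
By density and Fatou's lemma, we may take $g\in C_c^\infty$. Choose the constant $\bar g$ so that $u=\jb v^{-3/2}(g-\bar g)$ has $\E u=0$. The Gaussian Poincar\'e inequality \cite[Proposition 4.1.1]{BGL} states that then $\|u\|\le\|\nabla u\|$. Since
$$
\nabla u=\jb v^{-3/2}\nabla g-\tfrac32\jb v^{-2}v\,u,\qquad \jb v^{-2}|v|\le\tfrac12,
$$
we find $\|g-\bar g\|_-=\|u\|\le4\|\nabla g\|_-$. Also $|\bar g|\le|\E g|+C\|g-\bar g\|_-$ by \eqref{moments}. Thus
$$
\|g\|_-\le C(\|\nabla g\|_\sigma+|\E g|).
$$

Next let $G(s)=s\jb s^{-3}$. Integration by parts in the direction $\omega$ gives
$$
\E[sG(s)g^2]=\E[G'(s)g^2]+2\E[G(s)\,g\;\omega\cdot\nabla g].
$$
We integrate this over $\omega$, using
$$
\int_{S^2}G'(\omega\cdot v)\,d\omega=2\pi\int_{-1}^1G'(|v|x)\,dx=4\pi\jb v^{-3}.
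$$
The result is $\|gv\|_\sigma^2\le4\pi\|g\|_-^2+2\|gv\|_\sigma\|\nabla g\|_\sigma$. Hence $\|gv\|_\sigma\le C(\|g\|_-+\|\nabla g\|_\sigma)$, which completes the proof.
\end{proof}

\noindent{\bf Remark \ref{lem:hardy}.1}.
The dissipation norm of \cite{Strain} is built from the matrix
$$
\int{\bf B}\mu_*\,dv_*=\int_{S^2}b(\omega\cdot v)\,\omega\otimes\omega\,d\omega.
$$
Since $\sqrt\mu\,\nabla h=\nabla f+\frac v2f$, Lemmas \ref{lem:b} and \ref{lem:hardy} show that $h\in V$ exactly when $f\in L^2$ and that norm of $f$ is finite. So our energy class is the same as Strain's.

\section{Coercivity of $L$, the Weighted Estimate and Exponential Decay}\label{sec:linear}

We begin with coercivity. The idea is to recover $\nabla g$ from a single moment of the cross product in \eqref{cross}.

\begin{lemma}\label{lem:coercive}
Every $g\in V$ satisfies $\tn g^2\le C\big(D(\nabla g,\nabla g)+|m(g)|^2\big)$.
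\end{lemma}

\begin{proof}
Let $X=\nabla g$ and $z=v-v_*$, and define
$$
Z(v)=\int v_*\times\big(z\times(X-X_*)\big)\,\mu_*\,dv_*.
$$
Since $\int|v_*|^2|z|^3\mu_*\,dv_*\le C\jb v^3$, the Cauchy-Schwarz inequality and \eqref{cross} give
\begin{equation}\label{Zbound}
\|Z\|_-^2\le C\,D(X,X).
\end{equation}
On the other hand, $Z$ can be computed. We expand $v_*\times(z\times\xi)=(v_*\cdot\xi)z-(v_*\cdot z)\xi$, and use $\E[v]=0$ and $\E[v\otimes v]=I$. This yields
\begin{equation}\label{Zformula}
Z(v)=2X(v)+Mv-(\operatorname{tr}M)v+\zeta,
\end{equation}
where $M_{ij}=\E[X_iv_j]$ and $\zeta=\E[v\times(v\times X)]$ are constant. Taking moments of \eqref{Zformula},
$$
\E[Z]=2\E[X]+\zeta,\qquad \E[Z\otimes v]=3M-(\operatorname{tr}M)I.
$$
Integration by parts gives $\E[X]=\E[vg]$ and $\operatorname{tr}M=\E[(|v|^2-3)g]$, and both are bounded by $C|m(g)|$. Hence $|M|+|\zeta|\le C(\|Z\|_-+|m(g)|)$ by \eqref{moments}. Now \eqref{Zformula} and \eqref{Zbound} imply
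$$
\|X\|_-^2\le C\big(D(X,X)+|m(g)|^2\big).
$$
By \eqref{upgrade}, the same bound holds for $\|X\|_\sigma^2$. Lemma \ref{lem:hardy} finishes the proof.
\end{proof}

We next show that a slowly varying weight changes the two terms on the right of Lemma \ref{lem:coercive} only slightly.

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Suppose that $0\le\Phi'\le\kappa\le1/8$. Adding a constant to $\Phi$ multiplies both sides of the desired inequality by the same factor, so we assume $\Phi(0)=0$. Since $\nabla\phi=2\Phi'v$, every $u\in V$ satisfies
\begin{equation}\label{gradphi}
\|u\nabla\phi\|_\sigma\le2\kappa\|uv\|_\sigma\le2\kappa\tn u.
\end{equation}
By Lemma \ref{lem:hardy}, multiplication by $e^\phi$ is therefore bounded on $V$. Set
$$
g=e^\phi h,\qquad X=\nabla g-g\nabla\phi,\qquad Y=\nabla g+g\nabla\phi.
$$
Then $\nabla h=e^{-\phi}X$ and $\nabla(e^{2\phi}h)=e^\phi Y$. By \eqref{planes},
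\begin{equation}\label{conjugate}
D\big(\nabla h,\nabla(e^{2\phi}h)\big)=D(X,Y)-\int_{S^2}\E[b\,Y_\omega\,\Gamma X_\omega]\,d\omega,
\qquad\Gamma=e^\phi\Pi e^{-\phi}-\Pi.
\end{equation}

The operator $\Gamma$ acts on each plane $s\omega+\omega^\perp$ separately. Its kernel with respect to $\gamma_2(y')\,dy'$ is
$$
\exp\big(\Phi(s^2+|y|^2)-\Phi(s^2+|y'|^2)\big)-1.
$$
Since $|e^x-1|\le|x|e^{|x|}$, this kernel is at most $\kappa(|y|^2+|y'|^2)e^{(|y|^2+|y'|^2)/8}$ in absolute value. So the Hilbert-Schmidt norm of $\Gamma$ on $L^2(\gamma_2)$ is at most $C\kappa$, uniformly in $s$ and $\omega$. As $b$ is constant on each plane, the integral in \eqref{conjugate} is bounded by
$$
C\kappa\|X\|_\sigma\|Y\|_\sigma\le C\kappa\tn g^2.
$$
By symmetry, $D(X,Y)=D(\nabla g,\nabla g)-D(g\nabla\phi,g\nabla\phi)$, and the last term is at most $C\kappa^2\tn g^2$ by \eqref{gradphi}. Thus
$$
D(\nabla g,\nabla g)\le D\big(\nabla h,\nabla(e^{2\phi}h)\big)+C\kappa\tn g^2.
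$$

Finally, $m(h)=0$ and $0\le1-e^{-\phi}\le\kappa|v|^2$, so \eqref{moments} gives
$$
|m(g)|=\big|m\big((1-e^{-\phi})g\big)\big|\le C\kappa\tn g.
$$
Inserting the last two estimates into Lemma \ref{lem:coercive}, we obtain
$$
c\tn g^2\le D\big(\nabla h,\nabla(e^{2\phi}h)\big)+C\kappa\tn g^2.
$$
It remains to choose $\kappa=\kappa_0\le1/8$ so that $(C+1)\kappa_0\le c$.
\end{proof}

The decay now follows from one choice of weight.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:D} and \ref{lem:coercive}, the form $D(\nabla g,\nabla\psi)$ is bounded on $V$ and satisfies $c\|g\|_V^2\le D(\nabla g,\nabla g)+C\|g\|^2$. For such a form, Lions' theorem \cite[Chapters 1 and 3]{LM} states the following. For each $h_0\in L^2(\mu)$ and $T>0$, there is exactly one
$$
h\in\mathcal W=L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];L^2(\mu))
$$
which satisfies $h(0)=h_0$ and \eqref{weak} for all $\psi\in V$. Moreover, $C^1([0,T];V)$ is dense in $\mathcal W$. Since $C_c^\infty$ is dense in $V$, every solution in the energy class lies in $\mathcal W$ and satisfies \eqref{weak} for all $\psi\in V$. Taking $h_0=f_0/\sqrt\mu$ gives existence and uniqueness.

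If $\psi$ is $1$, $v_i$ or $|v|^2$, then $\omega\cdot\nabla\psi$ depends only on $s$, so $D(\cdot,\nabla\psi)=0$ by \eqref{planes}. Hence $m(h(t))=m(h_0)=0$ for all $t$.

Fix $T>0$ and $0<\lambda\le\kappa_0$. Let $R=T^{1/(1+\vartheta)}$, and define
\begin{equation}\label{phi}
\phi(t,v)=\lambda\min\big\{\jb v^\vartheta+t/R,\;R^\vartheta\big\},\qquad0\le t\le T.
\end{equation}
Because $\vartheta\le2$, each $\phi(t,\cdot)$ satisfies the hypothesis of Theorem \ref{thm:weight}. Also, $\partial_t\phi\le\lambda/R$, and $\partial_t\phi$ vanishes unless $\jb v<R$. Therefore $\partial_t\phi\le\lambda\jb v^{-1}$. Testing the equation with $e^{2\phi}h$, and using Theorem \ref{thm:weight} and \eqref{lower}, we get
$$
\frac12\frac d{dt}\|e^\phi h\|^2
=\E[\partial_t\phi\,(e^\phi h)^2]-D\big(\nabla h,\nabla(e^{2\phi}h)\big)
\le(\lambda-\kappa_0)\tn{e^\phi h}^2\le0.
$$
The product rule used here, in time-integrated form, extends from $C^1([0,T];V)$ to $\mathcal W$ by density. Indeed, $\phi$ and $\partial_t\phi$ are bounded, and multiplication by $e^{2\phi}$ is bounded on $V$ uniformly in $t$.

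At time zero, $\phi\le\lambda\jb v^\vartheta$. At time $T$, $\phi$ equals the constant $\lambda R^\vartheta=\lambda T^p$. We conclude that
$$
|f(T)|_0\le e^{-\lambda T^p}\,\big|e^{\lambda\jb v^\vartheta}f_0\big|_0.
$$
Take $\lambda=\min\{\kappa_0,q/8\}$. Then $e^{\lambda\jb v^\vartheta}\le C(\ell,q,\vartheta)\jb v^\ell e^{\frac q4\jb v^\vartheta}$, and \eqref{decay} follows.
\end{proof}

\noindent{\bf Remark \ref{thm:main}.1}.
The same proof retains the logarithm in the dissipation which is noted, and then discarded, in \cite{Strain}. Let $\nu(r)=r^{-1}\operatorname{arsinh}r$, a decreasing function. The means of $\jb s^{-1}$ and $\jb s^{-3}$ over $S^2$ are $\nu(|v|)$ and $\jb v^{-1}$. Since $\jb s^{-1}=s^2\jb s^{-3}+\jb s^{-3}$, \eqref{compare} gives
$$
\E[\nu(|v|)g^2]=\tfrac1{4\pi}\|gv\|_\sigma^2+\|gv\|_-^2+\|g\|_-^2\le\tn g^2.
$$
So we may replace $t/R$ by $t\nu(R)$ in \eqref{phi}, and define $R$ by $T\nu(R)=R^\vartheta$. For $T\ge2$ this gives $R^\vartheta\ge c(\vartheta)(T\log T)^p$. Hence, with a smaller $\lambda$,
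$$
|f(t)|_0\le Ce^{-\lambda(t\log t)^p}|f_0|_\vartheta,\qquad t\ge2.
$$

\begin{thebibliography}{99}

\bibitem{Aronson} D. G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. \textbf{73} (1967), 890--896.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{Balescu} R. Balescu, \emph{Irreversible processes in ionized gases}, Phys. Fluids \textbf{3} (1960), 52--63.

\bibitem{Caflisch} R. E. Caflisch, \emph{The Boltzmann equation with a soft potential. I. Linear, spatially-homogeneous}, Comm. Math. Phys. \textbf{74} (1980), 71--95.

\bibitem{CDH} K. Carrapatoso, L. Desvillettes and L. He, \emph{Estimates for the large time behavior of the Landau equation in the Coulomb case}, Bull. Sci. Math. \textbf{141} (2017), 172--222. Numbering as in arXiv:1510.08704.

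\bibitem{Davies} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem{Desvillettes} L. Desvillettes, \emph{Entropy dissipation estimates for the Landau equation in the Coulomb case and applications}, J. Funct. Anal. \textbf{269} (2015), 1359--1403.

\bibitem{DW} M. Duerinckx and R. Winter, \emph{Well-posedness of the Lenard-Balescu equation with smooth interactions}, Arch. Ration. Mech. Anal. \textbf{247} (2023); arXiv:2111.13320.

\bibitem{Guo} Y. Guo, \emph{The Landau equation in a periodic box}, Comm. Math. Phys. \textbf{231} (2002), 391--434.

\bibitem{JN} J. Jung and T. T. Nguyen, \emph{Regular Lenard-Balescu equations in a periodic box}, preprint (2026), arXiv:2605.27802.

\bibitem{Lenard} A. Lenard, \emph{On Bogoliubov's kinetic equation for a spatially homogeneous plasma}, Ann. Physics \textbf{10} (1960), 390--400.

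\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol. I, Springer, 1972.

\bibitem{ML} A. H. Merchant and R. L. Liboff, \emph{Spectral properties of the linearized Balescu-Lenard operator}, J. Math. Phys. \textbf{14} (1973), 119--129.

\bibitem{Mouhot} C. Mouhot, \emph{Explicit coercivity estimates for the linearized Boltzmann and Landau operators}, Comm. Partial Differential Equations \textbf{31} (2006), 1321--1348.

\bibitem{MS} C. Mouhot and R. M. Strain, \emph{Spectral gap and coercivity estimates for linearized Boltzmann collision operators without angular cutoff}, J. Math. Pures Appl. \textbf{87} (2007), 515--535.

\bibitem{Strain} R. M. Strain, \emph{On the linearized Balescu-Lenard equation}, Comm. Partial Differential Equations \textbf{32} (2007), 1551--1586. Numbering as in arXiv:math/0603490.

\bibitem{SG} R. M. Strain and Y. Guo, \emph{Exponential decay for soft potentials near Maxwellian}, Arch. Ration. Mech. Anal. \textbf{187} (2008), 287--339.

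\end{thebibliography}

\end{document}
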